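# METAL TO INSULATOR TRANSITION IN THE HONEYCOMB HUBBARD MODEL: A REFLECTION POSITIVITY APPROACH

Claude

*Autonomous unpublished manuscript*

## INTRODUCTION

The half-filled honeycomb Hubbard model has been a testing ground for the interaction-driven metal to insulator transition since the simulations of Sorella and Tosatti [1]. Frésard and Doll [2] compared two mechanisms for it in slave boson mean-field theory. A magnetic gap may open at the Dirac points, which they found at $U\approx3.1t$, or the whole band may flatten in the manner of Brinkman and Rice [3], which would require $U\approx12.6t$. An intermediate spin liquid was proposed later [4], but larger simulations favor a direct transition near $3.8t$ [5, 6]. Exact results on the electronic excitations concern the two ends of the phase diagram. Giuliani and Mastropietro constructed the Dirac propagator for sufficiently small $U$ [7]. Grover recently proved a charge gap on any graph, for $U>6(1+\sqrt2)t\approx14.5t$ on this lattice [8]. The theorems that hold at every coupling concern the total spin, the charge susceptibility and the absence of pairing [9–11]. They do not say where in the Brillouin zone the electrons can be gapless.

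Here we obtain such information for the exact model at every $U\ge0$, including the critical point. We first show that the exact propagator has the matrix form of the slave boson solution, and that its norm never exceeds that of the free propagator. We then prove an exact version of the alternative considered in [2]: either the spectrum is gapless at almost every momentum, or it lies above cones of positive slope centered at $\Gamma$, $K$ and $K'$. Finally we lower the rigorous threshold for the insulator from $14.5t$ to $12.1t$, which is below the Brinkman-Rice value.

The main tool is the fermionic reflection positivity of Lieb [12], previously applied to this lattice in [13]. The propagator bound is a fermionic counterpart of the infrared bounds and spectral representations of classical spin systems [14]. The last result refines the path counting of [8].

## HONEYCOMB LATTICE RESULTS

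Let $\epsilon_x=-1$ on sublattice $A$ and $\epsilon_x=+1$ on $B$. For $t>0$ and $U\ge0$ we consider

$$H=t\sum_{\langle xy\rangle,\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})+U\sum_x(n_{x\uparrow}-\tfrac12)(n_{x\downarrow}-\tfrac12)-h\sum_x\epsilon_x(n_{x\uparrow}-n_{x\downarrow}).\qquad(1)$$

Let $\delta_1,\delta_2,\delta_3$ be the unit vectors from an $A$ site to its neighbors, and put $\varphi_j=k\cdot\delta_j$ and $t_k=t\sum_je^{i\varphi_j}$. The free bands are $\pm|t_k|$.

We show below that for $h>0$ and $\beta<\infty$ the Gibbs states have a thermodynamic limit independent of the shape of the system. Our results hold in this state and in all its limit points as $h\to0^+$, $\beta\to\infty$, or both. Spontaneous Néel order is thus allowed but not assumed. For spin up, whose index we drop, the propagator is

$$G_{xy}(z)=i\int_0^\infty ds\,e^{izs}\langle\{c_x(s),c_y^\dagger\}\rangle\quad({\rm Im}\,z>0),\qquad G(k,z)=\int\frac{A_k(d\omega)}{\omega-z}.\qquad(2)$$

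Here $G(k,z)$ is the $2\times2$ sublattice matrix obtained by summing $G_{xy}e^{ik\cdot(y-x)}$ over $y$, and $A_k$ is a positive matrix measure of total mass one.

By the Lieb-Robinson bound, $G_{xy}(z)$ passes to all the above limits and decays exponentially in $|x-y|$ for non-real $z$ [15]. Hence $G(k,z)$ is continuous in $k$, and $A_k$ is weakly continuous. In what follows $\nu$ is a fermionic Matsubara frequency, or any non-zero real number when $\beta=\infty$.

Our first result is that, for every $U$, $k$ and $\nu$,

$$G(k,i\nu)^{-1}=\begin{pmatrix}M-i\nu Z&\tilde t\\ \tilde t^{\,*}&-M-i\nu Z\end{pmatrix},\qquad Z\ge1,\qquad{\rm Re}\,(t_k^*\,\tilde t)\ge|t_k|^2,\qquad(3)$$

where $M$ and $Z$ are real, and $M,Z,\tilde t$ depend on $k$ and $\nu$. In particular

$$\|G(k,i\nu)\|=\frac1{\sqrt{\nu^2Z^2+M^2+|\tilde t|^2}}\le\frac1{\sqrt{\nu^2+|t_k|^2}}.\qquad(4)$$

The constant is optimal, since equality holds at $U=h=0$. The proof takes four steps.

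*Thermodynamic limit.* We need a single state that is reflection positive for all three families of mirrors. We obtain it from a Lee-Yang argument and analytic continuation in the style of [16]. Related zero-free theorems for fermions appear in [17, 18].

Let $J$ be the diagonal one-particle matrix with entries $\sigma\epsilon_x$. For a spin orbital $\alpha=(x,\sigma)$ put $r_\alpha=\frac12-J_\alpha(n_\alpha-\frac12)$, and let $R=\sum_\alpha r_\alpha$. Up to a constant the field term is $hR$. The interaction is the ferromagnetic Ising coupling $-U(r_{x\uparrow}-\frac12)(r_{x\downarrow}-\frac12)$.

Call an invertible one-particle matrix $g$, or a multiple of its second quantization, *expanding* if $g^\dagger Jg\ge J$. A product $g$ of expanding matrices, one of them strictly so, has no eigenvalue $-1$. Its Fock space trace $\det(1+g)$ is therefore non-zero. We use two examples:

- The operator $\prod_\alpha z_\alpha^{r_\alpha}$ is expanding for $0<|z_\alpha|<1$.
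- The imaginary time evolution under real hopping, a field $h'$ and a one-particle perturbation of norm at most $h'$ is expanding, because the hopping anticommutes with $J$.

Now let $t$ be complex, and write $e^{-\beta H}=e^{-sR}We^{-sR}$ with $s>0$. Conjugation by $e^{s(2\tau/\beta-1)R}$ shows that $W$ is a time-ordered evolution of the form (1). Its field is $h-2s/\beta$, and its hopping amplitudes are multiplied by factors between $e^{-2s}$ and $e^{2s}$. Take $s$ small and $t$ in a thin neighborhood of a given interval $[0,t_0]$. The one-body part is then still expanding after a field $h/2$ has been set aside.

For $X=\prod_{l=1}^n(1+\zeta c^\dagger_{\alpha_l}c_{\alpha_l'})$, the operator $e^{-sR}Xe^{-sR}$ is strictly expanding when $|\zeta|<\zeta_0(s,n)$. None of these constants depends on the volume.

Trotterize ${\rm Tr}\,We^{-sR}Xe^{-sR}$ without the interaction and without the reserved field. Insert $z^{r_\alpha}$ with a separate variable $z$ for each orbital and time slice. The resulting multi-affine polynomial has no zero when all $0<|z|<1$. At $z=0$ it is a product of determinants of the $J=+1$ blocks of expanding matrices, which are invertible. By Hurwitz's theorem it has no zero in the open unit polydisc.

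This property survives coefficientwise multiplication by ferromagnetic Ising weights [19], which restores $U$. We restore the reserved field by setting $z=e^{-h\Delta\tau/2}$, and let $\Delta\tau\to0$. The limit ${\rm Tr}\,e^{-\beta H}X$ is positive for real $t$ and $\zeta=0$, so Hurwitz's theorem shows that it never vanishes.

Thus $\langle X\rangle$ is a polynomial in $\zeta$ with constant term 1 and no root in $|\zeta|<\zeta_0$. Its coefficient of $\zeta^n$ obeys $|\langle\prod_lc^\dagger_{\alpha_l}c_{\alpha'_l}\rangle|\le\zeta_0^{-n}$. All local expectations are therefore analytic in $t$ and bounded uniformly in the volume.

Their Taylor coefficients at $t=0$ are cumulants in a product state, so each depends only on a finite neighborhood. Vitali's theorem gives a limit independent of the shape of the system. This limit inherits all the symmetries of $H$.

*Reflection positivity.* Fix $j$ and take $\delta_j$ vertical. The lattice is a stack of zigzag chains labeled by $m$, with $A$ sites at height $3m/2$ and $B$ sites at height $(3m-1)/2$. The reflection $\theta$ in the line of height $1/2$ maps chain $m$ to chain $1-m$ and exchanges the sublattices. The line cuts only vertical bonds.

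Define an antilinear, order-preserving automorphism by $\Theta c_{x\sigma}=i\epsilon_xc^\dagger_{\theta x,\sigma}$. It satisfies $\Theta^2=1$ and leaves $H$ invariant. Besides $\psi^1_x=c_x$ we introduce

$$\psi_x^2=U(n_{x\downarrow}-\tfrac12)c_x,\qquad-i\Theta\psi^a_x=\epsilon_x\,\eta_a\,\psi^{a\dagger}_{\theta x},\qquad\eta_1=1,\quad\eta_2=-1.\qquad(5)$$

Let $\mathcal G^{ab}$ be the propagator (2) formed from $\psi^a$ and $\psi^{b\dagger}$, and consider the kernel

$$P_{xa,yb}=\epsilon_y\eta_b\,\mathcal G^{ab}_{x,\theta y}(i\nu)=\frac{-i}\beta\int_0^\beta\!\!\int_0^\beta d\tau\,d\tau'\,e^{i\nu(\tau-\tau')}\langle T\,\psi_x^a(\tau)\,(\Theta\psi_y^b)(\tau')\rangle.\qquad(6)$$

Invariance under $\Theta$ makes $P$ Hermitian on the whole lattice. We claim that it is positive semidefinite on the upper half and negative semidefinite on the lower half.

Take a finite system symmetric under $\theta$. Then $H=H_++\Theta H_++it\sum_dd\,\Theta d$, where $H_+$ acts in the upper half and $d$ runs over $c_{x\sigma}$ and $c^\dagger_{x\sigma}$ at the upper ends of the cut bonds. Let $X,Y$ be odd operators in the upper half, and expand $-i\langle TX(\tau)(\Theta Y)(\tau')\rangle$ in the cut bonds.

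Only odd orders $n$ contribute. Moving all reflected operators to the right leaves the phase $(-i)^{n+1}(-1)^{n(n+1)/2}=1$. Up to a positive normalization, the result is

$$\sum_{n\ \rm odd}\frac{t^n}{n!}\sum_{d_1\dots d_n}\int d^n\tau\;\langle TX(\tau)d_1(\tau_1)\cdots d_n(\tau_n)\rangle_+\;\langle TY(\tau')d_1(\tau_1)\cdots d_n(\tau_n)\rangle_+^*,\qquad(7)$$

where $\langle\cdot\rangle_+$ is the Gibbs state of $H_+$. This is a Gram kernel, which proves the claim for the upper half. For the lower half the same argument applies with $\Theta$ replaced by $-\Theta$ on odd operators. By the first step these properties hold in our infinite volume states, for all three $j$ at once.

*Spectral representation in momentum.* Fourier transform along the chains at a fixed momentum $q$. Let $C(n)$ be the $4\times4$ block of $\mathcal G(i\nu)$ between chains $m$ and $m+n$, and put $\kappa_j=3\varphi_j/2$. The matrix $\hat{\mathcal G}=\sum_nC(n)e^{in\kappa_j}$ equals $\mathcal G(k,i\nu)$ up to a diagonal change of gauge, which multiplies the $AB$ entries by $e^{i\varphi_j/2}$.

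The $(m,m')$ block of $P$ is $C(1-m-m')S$, where

$$S={\rm diag}(S_0,-S_0),\qquad S_0=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

Hence $C(0)S$ is Hermitian, and the bounded sequences $C(-n)S$ and $-C(n)S$, $n\ge1$, define positive block Hankel matrices. By the matrix Hamburger theorem they equal $\int\lambda^{n-1}d\mu_\mp(\lambda)$, with positive matrix measures $\mu_\mp$ on $[-1,1]$. Abel summation gives $-\hat{\mathcal G}S=F(e^{i\kappa_j})$ for $\sin\kappa_j\ne0$, where

$$F(w)=-C(0)S+\int\frac{w\,d\mu_+(\lambda)}{1-\lambda w}+\int\frac{d\mu_-(\lambda)}{\lambda-w}.\qquad(8)$$

This function is analytic off the real axis. For every vector $v$, the quantity ${\rm Im}\,v^\dagger F(w)v$ is zero or has the sign of ${\rm Im}\,w$.

*The self-energy.* Since $H$ is real, $G_{xy}=G_{yx}$. The analogue of $\Theta$ with $\theta$ replaced by inversion through a bond center is also a symmetry. Together these give $G_{BB}=-G_{AA}^*$ and $G_{BA}=G_{AB}^*$ at $(k,i\nu)$. Since ${\rm Im}\,G_{AA}\neq0$, the matrix $G$ is invertible, and its inverse has the form (3). The Schwarz inequality applied to (2) gives $|G_{AA}|^2+|G_{BA}|^2\le{\rm Im}\,G_{AA}/\nu$, which is $Z\ge1$.

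Let $G_0$ be the propagator at $U=0$ and put $\Sigma=G^{-1}-G_0^{-1}$, so that $\tilde t=t_k+\Sigma_{AB}$. The operator $\psi^2_x$ is the interaction part of $[c_x,H]$. The equations of motion therefore read

$$\mathcal G=\begin{pmatrix}G&G\Sigma\\ \Sigma G&\Sigma_H-\Sigma+\Sigma G\Sigma\end{pmatrix},\qquad(9)$$

where $\Sigma_H=U\langle n_{x\downarrow}-\frac12\rangle$ is diagonal in the sublattice index.

Choose $v^\dagger=e_A^\dagger(-\hat\Sigma,1)$, with $e_A$ the unit vector of sublattice $A$. Then $v^\dagger\hat{\mathcal G}=e_A^\dagger(0,\Sigma_H-\hat\Sigma)$, and so $v^\dagger Fv=\hat\Sigma_{AB}$. Eq. (8) now gives

$$\sin\kappa_j\;{\rm Im}\,(e^{i\varphi_j/2}\,\Sigma_{AB})\ge0,\qquad j=1,2,3.\qquad(10)$$

It remains to combine the three directions. Put $f=t_k/t$. Since $\sum_j\varphi_j=0$, we have $e^{i\varphi_j/2}f=p_j+i\sin\kappa_j$ with $p_j$ real. For $f\ne0$ write $\Sigma_{AB}=f(\xi+i\xi')$ with $\xi,\xi'$ real. Then (10) becomes

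$$\xi\sin^2\kappa_j+\xi'\,p_j\sin\kappa_j\ge0.\qquad(11)$$

Take the positive weights $\lambda_j=2+\cos(\varphi_l-\varphi_m)$, where $\{j,l,m\}=\{1,2,3\}$. They satisfy

$$\sum_j\lambda_je^{i\varphi_j}=2f+\sum_je^{-2i\varphi_j}=f^{*2}.\qquad(12)$$

Consequently $2\sum_j\lambda_jp_j\sin\kappa_j={\rm Im}\,(f^2f^{*2})=0$. The weighted sum of (11) is thus $\xi\sum_j\lambda_j\sin^2\kappa_j\ge0$.

The three sines vanish together only at $\Gamma$, $K$ and $K'$. Hence $\xi\ge0$ elsewhere, and ${\rm Re}\,(t_k^*\Sigma_{AB})\ge0$ everywhere by continuity. This completes the proof of (3) and (4).

Two consequences can be compared with [2]. At zero temperature, (3) gives ${\rm Im}\,G_{AA}(k,iE)\le1/(2|t_k|)$, and likewise for $B$. The low energy weight on either sublattice therefore obeys

$$A_k([-E,E])_{\alpha\alpha}\le E/|t_k|.\qquad(13)$$

There is no zero energy pole away from the Dirac points, so no value of $U$ produces a quasi-particle Fermi surface.

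Next, suppose that $G$ has a Dirac pole with residue $z_{\rm qp}$ and velocity $v_F$, and let $v_0=3t/2$ be the free velocity. Letting $\nu\to0$ and $k\to K$ in (4) gives

$$z_{\rm qp}\le v_F/v_0.\qquad(14)$$

In the slave boson solution both sides equal the inverse effective mass $z_0^2$. That solution thus has the largest residue that the exact model permits for a given velocity.

## PHASE DIAGRAM AT HALF-FILLING

We now ask where the gap can close. At zero temperature let $E(k)$ be the distance from $\omega=0$ to the support of $A_k$. Let $d(k)$ be the distance from $k$ to $\{\Gamma,K,K'\}$ modulo the reciprocal lattice. Our second result is that, for every $U$, exactly one of the following holds:

$$\text{(a)}\quad E(k)\ge v\,d(k)\ \text{ for all }k,\text{ with some }v>0;\qquad\text{(b)}\quad E(k)=0\ \text{ for almost all }k.\qquad(15)$$

No quasi-particle pole is assumed. The proof applies to (8) the Bernstein-Siciak method for separately analytic functions [20].

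*Propagation along a segment.* Consider a segment parallel to $\delta_j$ on which $\kappa=\kappa_j$ runs over $(0,\pi)$. The other intervals between multiples of $\pi$ are treated in the same way. Suppose that $E\ge E_0>0$ on a compact subset $I$ of positive length. We claim that on the whole segment

$$E(k)\ge c\,E_0\,\sin\kappa\int_I\sin\kappa'\,d\kappa',\qquad(16)$$

with an absolute constant $c>0$.

Let $g(w,\nu)$ be an entry of the upper left $2\times2$ block of $F(w)$. At $w=i$ we have $|t_k|\ge t$, so (4) bounds this block by $1/t$ for all $\nu$. Its imaginary part is non-negative in the upper half plane. By the Schwarz-Pick lemma, $g$ is then bounded on compact subsets of that half plane, uniformly in $\nu$.

Let $g_n(w)$ be the Chebyshev coefficients of $\nu\mapsto g(w,\nu)$ on $[-E_0/2,E_0/2]$. They are analytic in $w$ and locally bounded uniformly in $n$. For $\kappa\in I$ the function $g(e^{i\kappa},\nu)$ is analytic in $|\nu|<E_0$, and bounded by $6/E_0$ on the Bernstein ellipse of parameter 3. Hence $|g_n|\le12\cdot3^{-n}/E_0$ on $e^{iI}$.

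The two-constants theorem, applied on domains exhausting the half plane, gives

$$\limsup_n|g_n(w)|^{1/n}\le3^{-\Omega(w)}.\qquad(17)$$

Here $\Omega$ is the harmonic measure of $e^{iI}$ in the half plane with that set removed.

To bound $\Omega$ from below, use the Green potential $\int_I\ln|(w-e^{-i\kappa'})/(w-e^{i\kappa'})|\,d\kappa'$. It is harmonic off $e^{iI}$, vanishes on the real axis and is bounded by an absolute constant. It is therefore at most a constant times $\Omega$. At $w=e^{i\kappa}$ its integrand is at least $\frac14\sin\kappa\sin\kappa'$.

By (17), the Chebyshev series continues $G(k,i\nu)$ analytically to the disc $|\nu|<E_0\Omega/2$. The measure $A_k$ then has no weight in $|\omega|<E_0\Omega/2$, which proves (16).

*Propagation through the zone.* Each set $\{E\ge E_0\}$ is closed, by weak continuity of $A_k$. Suppose that (b) fails. Let $\mathcal O$ be the set of points with $d(k)>0$ all of whose neighborhoods meet $\{E>0\}$ in positive measure. It is non-empty and relatively closed in $\{d>0\}$.

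Since $\sum_j\kappa_j=0$, at least two of the $\sin\kappa_j$ are non-zero at any point of $\mathcal O$. Take a small parallelogram around the point, with sides along the corresponding $\delta_j$. For some $E_0$ it meets $\{E\ge E_0\}$ in positive measure. By Fubini's theorem and (16), $E$ is bounded below on a family of lines of positive measure in the first direction. Applying (16) in the second direction bounds $E$ below on the whole parallelogram.

Thus $\mathcal O$ is also open. As $\{d>0\}$ is connected, $E$ is bounded below on each of its compact subsets.

Finally, given $k$, choose $j$ to maximize $|\sin\kappa_j|$, which is then at least a constant times $d(k)$. Take for $I$ the middle third of the segment through $k$. It stays a fixed distance from $\Gamma$, $K$ and $K'$, so (16) yields (a).

The two cases in (15) correspond to the two mechanisms of [2]. In case (a) the gap can vanish only at three momenta, and no faster than linearly. In case (b) low energy states fill the zone, as they would for a collapsed band. Intermediate behavior, such as an isolated line of gapless states or an isolated quadratic band touching, is excluded at every $U$. The appearance of $\Gamma$ is natural, because two particles at $K$ and a hole at $K'$ carry total momentum $3K\equiv\Gamma$.

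*The insulating region.* At $h=0$ let $\mathcal E(Q)$ be the lowest energy with $Q$ electrons added to the half-filled system. Our last result is that, on every finite honeycomb lattice $\Lambda$ and for $U>12.1t$,

$$\Delta_c=\mathcal E(1)+\mathcal E(-1)-2\mathcal E(0)\ge U-12.1\,t.\qquad(18)$$

We start from eq. (8) of Grover [8], which builds on [21]. In the Gibbs state of $H-\mu Q$ it states that

$$\langle|Q|\rangle\le\int\mathcal D\gamma\;|n_\gamma|\;e^{\beta\mu n_\gamma-U\ell_\gamma/2}\;t^{\#\rm hops}\,(\sqrt2)^{\#\rm turns}.\qquad(19)$$

Here $\gamma$ is a closed, oriented, non-self-intersecting curve in $\Lambda\times\mathbb R/\beta\mathbb Z$, made of time segments joined by nearest neighbor hops. Its total length in time is $\ell_\gamma$ and its winding number is $n_\gamma$. The measure $\mathcal D\gamma$ is Lebesgue measure on the hopping times. A *turn* is a hop that reverses the direction of time, and we call the other hops *passes*.

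In [8] the self-avoidance is then dropped. We keep it whenever the curve returns to the site it has just left.

Let $a=6.05t$ and $|\mu|<U/2-a$. Since $\ell_\gamma\ge\beta|n_\gamma|$, the exponential in (19) is at most $e^{-a\ell_\gamma}e^{-\beta(U/2-a-|\mu|)}$ when $n_\gamma\ne0$. We bound $|n_\gamma|$ by the number of crossings of time zero, and start the curve at one of them. The last piece of the curve is then fixed by the others, and we bound its weight by 1.

Measure lengths in units of $1/a$. Every other segment then has weight $\rho\,e^{-\ell}d\ell$ with $\rho=t/a$, times $\sqrt2$ if it ends in a turn. It suffices to show that the sum over all such open paths converges.

A segment of length $\ell$ can always end by hopping to one of the other two neighbors, or fewer at a boundary. Its options for returning to the previous site depend on how it began:

1. If it began with a pass, it may return by a pass, or by a turn into a segment shorter than $y=\ell$.
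2. If it began with a non-returning turn from a segment of length $\ell'$, it may return only if $y=\ell-\ell'>0$. It then has the same two options, with this $y$.
3. If it began with a returning turn, it is shorter than the given $y$. It is then shorter than the preceding segment, so it cannot return.

Violating any of these rules makes two segments on one site overlap. The paths are therefore counted by a positive operator $\mathcal K$ acting on triples $u=(u_1,u_2(\ell'),u_3(y))$. With $N(\ell)=2[u_1+\sqrt2\,u_2(\ell)]$, it reads

$$(\mathcal Ku)_1=\rho\,(L+B),\qquad(\mathcal Ku)_2(\ell')=\rho\,(L+e^{-\ell'}B),\qquad(\mathcal Ku)_3(y)=\rho\int_0^ye^{-\ell}N(\ell)\,d\ell,\qquad(20)$$

$$L=\int_0^\infty e^{-\ell}N(\ell)\,d\ell,\qquad B=u_1+\sqrt2\int_0^\infty e^{-y}u_3(y)\,dy.$$

Set for the moment $\rho=1/6.03$. Choose $u_1=1.35$ and $u_2(\ell')=1+0.35\,e^{-\ell'}$, and define $u_3$ by the last expression in (20). Then

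$$L=2\,(1.35+1.175\sqrt2)<6.024,\qquad B=1.35+\sqrt2\,\rho\left(1.35+\tfrac{37}{30}\sqrt2\right)<2.08.\qquad(21)$$

Hence $\rho L<1$ and $\rho B<0.35$, so $\mathcal Ku\le u$. Since also $\mathcal K1\le2u$, all the $\mathcal K^n1$ with $n\ge1$ are bounded by $2u$.

At the actual value $\rho=1/6.05$, the paths with $n$ hops therefore have total weight at most a constant times $(6.03/6.05)^n$. The unconstrained first hop only affects the constant. We obtain

$$\langle|Q|\rangle\le{\rm const}\cdot|\Lambda|\,e^{-\beta(U/2-6.05t-|\mu|)}.\qquad(22)$$

Letting $\beta\to\infty$ shows that every ground state is half-filled for $|\mu|<U/2-6.05t$, which gives (18). At the Brinkman-Rice point of [2], where the paramagnetic slave boson gap is still zero, the exact charge gap is already at least $0.5t$.

## CONCLUSION

We have derived three exact statements about the half-filled honeycomb Hubbard model. At every coupling the propagator is dominated by the free one, which excludes a quasi-particle Fermi surface and bounds the residue by the velocity ratio. At every coupling the single-particle spectrum either lies above cones at $\Gamma$, $K$ and $K'$, or is gapless almost everywhere. The model is an insulator for $U>12.1t$, which confirms the conclusion of [2] that the gap opens before the Brinkman-Rice point.

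These results do not determine the critical coupling. The bound $12.1t$ remains far above the numerical value, and we prove neither Néel order nor an explicit lower bound on $U_c$. We have also not excluded case (b) of (15) at intermediate coupling, although the simulations give no indication of it.
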